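\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\Ms}{M_{\odot}}
\begin{document}

\begin{center}
{\Large \bf A Ceiling on the Entropy of Black Hole Dark Matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The entropy of black hole dark matter can be dominated by a few objects too
rare for existing abundance limits to exclude. I show that they would have
built galaxy clusters heavier than any observed. If these clusters hold hot
gas as others do, no primordial black hole inside our event horizon was born
heavier than $5\times10^{13}\Ms$, whereas the previous cap was $10^{17}\Ms$.
It follows that, for Poisson-distributed holes with any mass function and any
spins, the total entropy at birth inside the horizon is below
$5\times10^{106}k$, or five million googols, with 92\% confidence. This is
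almost sixteen orders of magnitude below the entropy of the horizon.
\end{abstract}

\section{Introduction}

This note bounds the entropy which black holes can contribute as dark matter.
The question goes back to Frampton \cite{F09}, who identified all dark matter
with black holes of $30$--$500\Ms$ and took their entropy as the chief
motivation. For holes of $10^5\Ms$ he estimated a million googols, a googol
being $10^{100}$, against a thousand googols in galactic nuclei.

Microlensing now limits the original window to a tenth of the halo
\cite{Mroz}, although such limits are still debated \cite{Carr26}. The entropy
question has outlived the window. Whatever their spins, holes of masses $M_i$
have \cite{BH}
\begin{equation}
\frac{S}{k}\le\frac{4\pi G}{\hbar c}\sum_i M_i^2
=1.05\times10^{77}\sum_i\left(\frac{M_i}{\Ms}\right)^2 ,
\label{S}
\end{equation}
so a negligible part of the mass can carry nearly all the entropy.

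Let me review what is known. The natural region for the count is the interior
of our event horizon. It has comoving volume
$V_H=5.6\times10^{11}\,{\rm Mpc}^3$, and we see its contents at redshifts
$z<1.9$. Known black holes there supply about $10^{103}k$, and the horizon
itself $3\times10^{122}k$ \cite{EL,Profumo}. Frampton has proposed to narrow
the gap with very massive primordial holes \cite{F22}. The census of Profumo
{\it et al.} \cite{Profumo} found that such holes could indeed bring the total
close to the horizon value.

Two strong limits have appeared since. Gerlach {\it et al.} \cite{Gerlach}
bound the isocurvature which holes of a single mass would imprint on the
cosmic microwave background (CMB), down to an abundance of one per Hubble
volume. Lacki \cite{Lacki} excludes masses above about $10^{17}\Ms$ anywhere
within the last scattering surface, because their shadows would be seen. Both
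limits leave a fair chance that a hole of $10^{16}\Ms$ lies inside our
horizon. That one object would carry $10^{109}k$, and one just below the shadow
limit would carry $10^{111}k$.

I shall obtain, for the primordial holes inside the event horizon and for every
mass function,
\begin{equation}
\boxed{\;M_{\rm max}<5\times10^{13}\Ms ,\qquad S/k<5\times10^{106}.\;}
\label{main}
\end{equation}
Masses and entropies are those at formation. Later accretion is considered in
the final section. There are three assumptions.

(i) The holes form a homogeneous Poisson process with arbitrary comoving number
density $n(dM)$, independent of the adiabatic perturbations. Any remaining dark
matter is cold. The background is flat $\Lambda$CDM with $\Omega_m=0.315$,
$\Omega_mh^2=0.143$ and $1+z_{eq}=3400$ \cite{P18}. The comoving densities of
matter and dark matter are $\rho_m=3.97\times10^{10}$ and
$\rho_{DM}=3.33\times10^{10}$ in units of $\Ms\,{\rm Mpc}^{-3}$.

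(ii) A hole lighter than $10^{17}\Ms$ forms out of radiation, and the deficit
in the radiation travels away. The hole is then a dark matter isocurvature
perturbation, as in \cite{AMS,IAH,Gerlach}. For heavier holes I rely on
\cite{Lacki}.

(iii) A halo of mass at least $m$ around such a hole is at least as visible
through the Sunyaev--Zel'dovich (SZ) effect as an ordinary cluster of mass $m$.
This is needed only for $m=2\times10^{15}\Ms$ and $6\times10^{15}\Ms$.

The dynamics is treated with the usual approximations of cluster cosmology,
linear theory followed by spherical collapse. That black holes seed halos is an
old idea \cite{CR,Bert,MOR}, and Carr and Silk \cite{CS} derived abundance
limits by requiring that galaxies and clusters not form too early; see also
\cite{CKV}. Single extreme clusters have been used to test $\Lambda$CDM
\cite{MHH}. The new steps here are to use an SZ catalogue to exclude individual
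seeds, and to turn that exclusion into an entropy bound valid for all mass
functions.

\section{Formation of Halos}

Consider a hole of mass $M$ and a sphere around it of comoving radius $R$,
containing matter of mass $m=4\pi\rho_mR^3/3$. With $y=a/a_{eq}$, the simplest
estimate of the linear excess mass in the sphere is $(1+3y/2)M$
\cite{Meszaros}. Two effects reduce it, and an exclusion must allow for both.

The first is that baryons do not fall in until the drag epoch, $y_d=3.21$
\cite{HS,IAH}. In the variable $s=\sqrt{1+y}$ the M\'esz\'aros equation for the
excess mass $\Delta$ reads
\begin{equation}
\frac{d}{ds}\left[(s^2-1)\frac{d\Delta}{ds}\right]=6\gamma\Delta ,
\end{equation}
where the clustering fraction $\gamma$ is $0.843$ before $s_d=2.051$ and $1$
afterwards. This is Legendre's equation. The regular solution starts as
$MP_\nu(s)$ with $\nu(\nu+1)=5.058$, and continues as $M[BP_2(s)+CQ_2(s)]$,
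where $P_2=1+3y/2$ is the growing mode. The Wronskian
$(s^2-1)(P_2'Q_2-P_2Q_2')=1$ gives
\begin{equation}
B=(s^2-1)\left(P_\nu'Q_2-P_\nu Q_2'\right)\Big|_{s_d}=0.77 ,
\label{B}
\end{equation}
since at $s_d$ one has $P_\nu=4.68$, $P_\nu'=4.43$, $Q_2=0.0194$ and
$(s^2-1)Q_2'=-0.106$.

The second effect is that a shell does not feel the hole until the radiation
deficit has passed it. This is contained in the isocurvature transfer function.
Normalized to one on small scales, its standard fit is \cite{EB}
\begin{equation}
T=(5.6q)^2\left\{1+\left[15q+(0.9q)^{3/2}+(5.6q)^2\right]^{1.24}
\right\}^{-1/1.24},
\end{equation}
where $q=\kappa/(\Omega_mh^2\,{\rm Mpc}^{-1})$ and $\kappa$ is the wavenumber.
To within $0.02$ this equals
\begin{equation}
T=\frac{(5.6q)^2}{1+15q+(5.6q)^2}
=\frac{1}{\kappa_1-\kappa_2}\left[\frac{\kappa_1\kappa}{\kappa+\kappa_1}
-\frac{\kappa_2\kappa}{\kappa+\kappa_2}\right],
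\end{equation}
with $\kappa_1=0.05695\,{\rm Mpc}^{-1}$ and $\kappa_2=0.01145\,{\rm Mpc}^{-1}$.
For a point source, the fraction of the unscreened excess found inside $R$ is
then
\begin{equation}
A(R)=\frac{2}{\pi}\int_0^\infty\frac{d\kappa}{\kappa}\,T\,
(\sin\kappa R-\kappa R\cos\kappa R)
=\frac{\kappa_1W(\kappa_1R)-\kappa_2W(\kappa_2R)}{\kappa_1-\kappa_2}.
\end{equation}
Here, with the usual convergence factor at infinity,
\begin{align}
W(x)&=\frac{2}{\pi}\int_0^\infty\frac{\sin t-t\cos t}{t+x}\,dt \nonumber\\
&=\frac{2}{\pi}\Big[{\rm Ci}(x)(\sin x-x\cos x)
+\big(\tfrac{\pi}{2}-{\rm Si}(x)\big)(\cos x+x\sin x)\Big].
\end{align}

I approximate the joint effect by the product $BA$. This errs on the low side,
because it applies the baryon suppression even before the shell feels the hole.
At the redshifts needed, dark energy reduces growth by at most half a percent.
Rounding down $\frac32B(1+z_{eq})$, the linear overdensity due to the hole is
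\begin{equation}
\delta(z)=\frac{3900\,A(R)}{1+z}\,\frac{M}{m}.
\label{delta}
\end{equation}

The sphere collapses at the redshift $z_c$ where its total linear overdensity
reaches $1.686$, and settles at $18\pi^2$ times the mean density of that time
\cite{GG}. Cluster masses $M_{500}$ refer to the region of mean density $500$
times critical. Writing $E=H/H_0$, we therefore have $M_{500}\ge m$ at all
$z\le2$ provided
\begin{equation}
(1+z_c)^3\ge\frac{500}{18\pi^2}\,\frac{E(2)^2}{\Omega_m},
\qquad\mbox{that is,}\qquad 1+z_c\ge4.35 .
\end{equation}
Table 1 evaluates (\ref{delta}) at this epoch for two masses, $M_1$ and $M_2$.

\begin{table}[h]
\begin{center}
\begin{tabular}{ccccccc}
\hline
$M/\Ms$ & $m/\Ms$ & $R/{\rm Mpc}$ & $W(\kappa_1R)$ & $W(\kappa_2R)$ & $A$ & $\delta$\\
\hline
$10^{13}$ & $2\times10^{15}$ & 22.9 & 0.548 & 0.859 & 0.470 & 2.1\\
$5\times10^{13}$ & $6\times10^{15}$ & 33.0 & 0.454 & 0.809 & 0.365 & 2.7\\
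\hline
\end{tabular}
\caption{Linear overdensity at $1+z=4.35$ around holes of mass $M_1$ (first
row) and $M_2$ (second row).}
\end{center}
\end{table}

A hole may happen to sit in an adiabatic underdensity. On these scales the
adiabatic r.m.s.\ is below $0.55$ today, and so below $0.16$ at $1+z=4.35$. To
prevent collapse would take a fluctuation of $2.6$ standard deviations in the
first row and more than $6$ in the second.

Heavier holes collapse the same spheres sooner. Above $10^{15}\Ms$ one might
object that they form too late for the transfer function to apply. But suppose
such a hole began to act only at the drag epoch, when the deficit is far
outside $R$. Replacing $P_\nu$ by $1$ in (\ref{B}) gives $B=0.106$, now with
$A=1$, and the sphere of the second row still has $\delta>20$.

Thus, throughout $z\le2$, a hole heavier than $M_1$ has a halo with
$M_{500}\ge2\times10^{15}\Ms$ in 99\% of cases. A hole heavier than $M_2$ has
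$M_{500}\ge6\times10^{15}\Ms$ in practically all cases.

\section{Searches by the Sunyaev--Zel'dovich Effect}

The integrated SZ signal of a cluster is calibrated as \cite{P24}
\begin{equation}
Y_{500}=10^{-4.19}\,{\rm Mpc}^2\;\frac{E^{0.66}}{D_A^2}
\left(\frac{M_{SZ}}{6\times10^{14}\Ms}\right)^{1.79},
\label{Y}
\end{equation}
with scatter below 20\%, where $D_A$ is the angular diameter distance. I take
$M_{SZ}=0.65M_{500}$, as indicated by weak lensing \cite{ACT}. The factor
$E^{0.66}/D_A^2$ is smallest near $z=1$, where it exceeds
$5.0\times10^{-7}\,{\rm Mpc}^{-2}$. At every $z\le2$, therefore,
\begin{align}
M\ge M_1:&\quad M_{SZ}\ge1.3\times10^{15}\Ms,\quad
Y_{500}\ge1.5\times10^{-3}\,{\rm arcmin}^2, \label{Y1}\\
M\ge M_2:&\quad M_{SZ}\ge3.9\times10^{15}\Ms,\quad
Y_{500}\ge1.0\times10^{-2}\,{\rm arcmin}^2. \label{Y2}
\end{align}
The mean Planck noise is $2.2\times10^{-4}\,{\rm arcmin}^2$ for a cluster of
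angular radius $6'$, and is lower for smaller ones \cite{P20}.

The signal (\ref{Y2}) is $45$ times this noise. A cluster of that mass is
appreciably larger than $6'$ only at $z<0.5$, where its flux rises faster than
the noise. Relativistic corrections reduce the signal by less than a factor of
two.

The second Planck catalogue \cite{PSZ2} covers 83.6\% of the sky. Its
detections with signal-to-noise above $20$ are identified clusters, and none of
its clusters has $M_{SZ}$ as large as $2\times10^{15}\Ms$. Hence
\begin{equation}
\mbox{\it no hole heavier than $M_2$ lies at $z<2$ on 83.6\% of the sky.}
\label{none}
\end{equation}

A very bright cluster could be dropped from the catalogue by its point-source
mask. It would remain in the 143 GHz map as a negative source of order one
jansky or more, against a point-source limit of $0.18$ Jy. Like \cite{Lacki}, I
take it that such a source would have been reported; this is part of assumption
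(iii). The Atacama Cosmology Telescope gives an independent check over
$16293\,{\rm deg}^2$, where it finds no cluster too massive for $\Lambda$CDM
\cite{ACT}.

For holes above $M_1$ I use the Planck MMF3 cosmological sample, which has
signal-to-noise above $6$ on 65\% of the sky. It has $439$ members, of which
$433$ have redshifts, all below one \cite{PSZ2,P24}. At most six can therefore
lie at $1<z<2$. The 99\% upper limit on a Poisson mean with six events is
$14.6$.

At those redshifts a cluster at the threshold (\ref{Y1}) is smaller than $3'$.
It is also brighter than El Gordo, which has $M_{SZ}=1.1\times10^{15}\Ms$ at
$z=0.87$ and is detected at about twice the sample threshold. I adopt a
conservative overall efficiency of $0.8$. The comoving distances to $z=1$ and
$2$ are $3.40$ and $5.31$ Gpc, so the volume searched is
$3.0\times10^{11}\,{\rm Mpc}^3$, and
\begin{equation}
n(M_1<M\le M_2)<\frac{14.6}{0.8\times3.0\times10^{11}\,{\rm Mpc}^3}
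=6.1\times10^{-11}\,{\rm Mpc}^{-3}.
\label{count}
\end{equation}
For a single mass in this range, the dark matter fraction is
$f<1.8\times10^{-8}(M/M_1)$.

\section{White Noise}

The lighter holes can be counted collectively. Randomly placed masses give a
white isocurvature spectrum \cite{Meszaros,AMS,CS},
\begin{equation}
P=\frac{\mu}{\rho_{DM}^2},\qquad \mu=\int M^2\,n(dM).
\end{equation}
This is the same moment of the mass function as appears in (\ref{S}), so the
noise measures the entropy density.

Feix {\it et al.} \cite{Feix} find $f_{\rm iso}<0.64$ at 95\% confidence for
such a spectrum. Here $f_{\rm iso}^2=\kappa_*^3P/(2\pi^2A_s)$, with
$\kappa_*=0.05\,{\rm Mpc}^{-1}$ and $A_s=2.1\times10^{-9}$. For a single mass
this reads $fM<4.5\times10^6\Ms$, which at $M_1$ is $25$ times weaker than
(\ref{count}). Since I do not refit the data, I use only the weaker statement
that they exclude added CMB power as large as that of $f_{\rm iso}=1$. This is
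$2.4$ times the published limit on the power, and corresponds to
\begin{equation}
\mu_0=3.7\times10^{17}\Ms^2\,{\rm Mpc}^{-3}.
\end{equation}

One cannot conclude that $\mu<\mu_0$ for every mass function. The primary
anisotropy samples a thin shell, and rare holes which dominate $\mu$ may all
miss it. That is why the clusters were needed. From now on let $\mu$ include
only $M\le M_1$. Heavier holes only add power, so omitting them is
conservative. It remains to show that the shell samples these lighter holes
fairly.

At recombination their nonlinear surroundings are smaller than $7$ Mpc, less
than the thickness of the last scattering surface, so I use linear theory. A
hole at distance $\chi$ in direction $\hat n$ adds
$(M/\rho_{DM})\alpha_\ell(\chi)Y^*_{\ell m}(\hat n)$ to the CMB multipoles,
where
\begin{equation}
\alpha_\ell(\chi)=\frac{2}{\pi}\int_0^{\kappa_{\rm max}}
\kappa^2\,\Theta_\ell(\kappa)\,j_\ell(\kappa\chi)\,d\kappa .
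\end{equation}
The radiation transfer function $\Theta_\ell$ is negligible at Planck's
multipoles beyond $\kappa_{\rm max}=0.3\,{\rm Mpc}^{-1}$.

Take any band power, with weights $w_\ell\ge0$. Cross terms between different
holes have zero mean and the same variance as for a Gaussian field, which the
usual error bars include. The terms from single holes measure, in place of
$\mu$, the sum
\begin{equation}
\hat\mu=\sum_iM_i^2K(\chi_i),\qquad
K(\chi)=\frac{\sum_\ell w_\ell\,\alpha_\ell(\chi)^2}
{4\pi f_{\rm sky}\sum_\ell w_\ell\int\alpha_\ell^2\,\chi^2d\chi},
\end{equation}
taken over holes on the observed sky. Its mean is $\mu$. The Cauchy--Schwarz
inequality and Parseval's identity give
\begin{equation}
\frac{\alpha_\ell(\chi)^2}{\int\alpha_\ell^2\,\chi^2d\chi}
\le\frac{2}{\pi}\int_0^{\kappa_{\rm max}}\kappa^2j_\ell(\kappa\chi)^2d\kappa
\lesssim\frac{\kappa_{\rm max}}{\pi\chi^2}.
\end{equation}
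The last step uses $\int_0^Xx^2j_\ell^2\,dx\le X/2+O(1)$, with $X\simeq4000$.
The weight is concentrated near last scattering, $\chi=13.9$ Gpc. For
$f_{\rm sky}=0.5$ we have there $K\le8\times10^{-11}\,{\rm Mpc}^{-3}$, which I
round up to $10^{-10}$. Each term of $\hat\mu$ is thus at most
$u=10^{16}\Ms^2\,{\rm Mpc}^{-3}$.

Now let $Z$ be any Poisson sum of terms $x$ between $0$ and $u$, with intensity
$dN$. Its mean is $\bar Z=\int x\,dN$ and its variance is
$v=\int x^2dN\le u\bar Z$. Campbell's formula gives
\begin{equation}
\ln\langle e^{\lambda(Z-\bar Z)}\rangle=\int(e^{\lambda x}-1-\lambda x)\,dN .
\end{equation}
This is at most $\lambda^2v/2$ for $\lambda<0$, and at most
$\lambda^2v/[2(1-\lambda u/3)]$ for $0<\lambda<3/u$. Markov's inequality with
$\lambda=-t/v$ and $\lambda=t/(v+ut/3)$ yields the standard bounds \cite{BLM}
\begin{align}
{\rm Prob}(Z\le\bar Z-t)&\le\exp\left(-\frac{t^2}{2u\bar Z}\right),
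\label{low}\\
{\rm Prob}(Z\ge\bar Z+t)&\le\exp\left(-\frac{t^2}{2v+2ut/3}\right).
\label{high}
\end{align}

By (\ref{low}), the chance that $\hat\mu\le\mu_0$ when $\mu>\mu_0$ is at most
$\exp[-(\mu-\mu_0)^2/2u\mu]$. This decreases with $\mu$, and is $e^{-4.7}<0.01$
at $\mu=61u$. With 99\% confidence, for any mass function,
\begin{equation}
\int_{M\le M_1}M^2\,n(dM)<6.1\times10^{17}\Ms^2\,{\rm Mpc}^{-3}.
\label{light}
\end{equation}

\section{Irrelevance of the Mass Function}

Fix any $n(dM)$. I now show that the probability is below 8\% that the
observations come out as described and yet (\ref{main}) is false.

If $n(dM)$ violates (\ref{count}) or (\ref{light}), the observations alone have
probability at most 1\%. Suppose then that it obeys both. There are two ways in
which (\ref{main}) could fail.

First, a hole heavier than $M_2$ could hide in the part of the sky omitted from
(\ref{none}). Let $N$ be the mean number of such holes inside the horizon, and
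let $p=0.836$. The probability of none in the surveyed part and at least one in
the rest is $e^{-pN}-e^{-N}$. This is largest when $e^{-(1-p)N}=p$, so for
every $N$
\begin{equation}
e^{-pN}-e^{-N}\le(1-p)\,p^{\,p/(1-p)}=0.066 .
\label{hide}
\end{equation}

Second, the holes below $M_2$ could exceed their mean entropy. Let $Z$ be their
contribution to the right side of (\ref{S}). In solar masses and megaparsecs,
(\ref{light}) and (\ref{count}) give
\begin{align}
\bar Z&\le1.05\times10^{77}\,V_H
\left[6.1\times10^{17}+6.1\times10^{-11}M_2^2\right]\nonumber\\
&\le3.6\times10^{106}+0.9\times10^{106}.
\end{align}
A single hole contributes at most $1.05\times10^{103}$ in the first range and
$2.63\times10^{104}$ in the second. The variance therefore obeys
\begin{equation}
v\le(1.05\times10^{103})(3.6\times10^{106})
+(2.63\times10^{104})(0.9\times10^{106})<2.8\times10^{210}.
\end{equation}
Using (\ref{high}) with $u=2.63\times10^{104}$ and $t=5\times10^{105}$,
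\begin{equation}
{\rm Prob}(Z\ge5\times10^{106})\le e^{-4.39}<0.013 .
\end{equation}
Together with (\ref{hide}) this is less than $0.08$, which establishes
(\ref{main}) under assumptions (i)--(iii).

\section{Discussion}

The primordial black holes inside our event horizon were born with less than
five million googols of entropy, or $2\times10^{-16}$ of the horizon value. The
near-saturation left open in \cite{Profumo} is excluded. The ceiling is $200$
times below the entropy of the single $10^{16}\Ms$ hole tolerated by
\cite{Gerlach,Lacki}, and the cap on individual masses is $2000$ times below
that of \cite{Lacki}. The billion holes of $10^{14}\Ms$ contemplated in
\cite{F22} would put tens of millions of objects in a volume where
(\ref{none}) allows none.

The horizon contains $1.9\times10^{22}\Ms$ of dark matter. If all of it is
black holes, their mass-weighted mean mass is below $3\times10^7\Ms$. The
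$10^5\Ms$ example of \cite{F09} lies under this ceiling, and is excluded
instead by the Lyman-$\alpha$ forest \cite{AMS,IT}. What (\ref{main}) adds is
that no distribution of masses, however long its tail, can exceed the entropy
of that example by more than a factor of a few hundred.

The two tests used here cannot do much better. Holes of $10^{11}\Ms$ with
$fM=4.5\times10^6\Ms$ pass both and carry $9\times10^{105}k$, within a factor
of six of the ceiling.

The least secure input is assumption (iii), which extends (\ref{Y}) beyond the
masses and redshifts where it was calibrated. The dependence on it is mild.
Table 1 gives approximately $M\propto m^{1.2}$ at fixed $\delta$, hence
$M\propto Y^{0.7}$. A tenfold weaker SZ signal would raise $M_1$ and $M_2$
about fivefold and the ceiling about tenfold.

The signal would vanish if the hole swallowed all the gas before it was
shocked. The following estimate, which is not a proof, speaks against this.
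Capture by a hole of current mass $M_\bullet$ requires specific angular
momentum below
$4GM_\bullet/c=6\times10^3(M_\bullet/10^{17}\Ms)\,{\rm Mpc\,km/s}$. A shell
collapsing at $z=2$ turns around at $10\,(m/10^{17}\Ms)^{1/3}$ Mpc, with
transverse velocities of a few hundred km/s. Since $M_\bullet$ can exceed
neither $m$ nor the shadow limit, the angular momentum is comparable to the
capture value in the worst case, and larger otherwise. In that worst case $m$
is so large that (\ref{Y}) exceeds (\ref{Y2}) a hundredfold.

Accretion may nevertheless be substantial for the heaviest holes. If it
multiplies each mass by at most $g$, the ceiling on the present entropy is
$g^2$ times (\ref{main}). Were every hole to swallow the whole halo it has
seeded by today, $g$ would be about $2000$ at most. The entropy would then be
below $2\times10^{113}k$, still nine orders of magnitude short of the horizon.

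The result does not cover holes which are strongly clustered at birth. Nor does
the cap on individual masses extend beyond $z=2$, although the density limits
(\ref{count}) and (\ref{light}) hold everywhere by homogeneity. Lowering the
ceiling further will require a census of the halos seeded by holes below
$10^{13}\Ms$, for which deep SZ surveys and strong lensing are the natural
tools.

\end{document}
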